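\documentclass[letterpaper,11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsthm,mathtools}
\usepackage{hyperref}

\DeclareMathOperator{\tr}{tr}
\newcommand\mset[1]{\{\!\!\{ #1 \}\!\!\}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\title{The Number of Colour Refinement Iterations\\ Needed to Distinguish Two Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Colour Refinement is the standard first step in testing two graphs for isomorphism. It recolours the vertices in iterations, and it distinguishes the graphs as soon as some colour is more frequent in one of them than in the other. Let $D(n)$ be the largest number of iterations that this can take on $n$-vertex graphs. Up to a shift by one, $D(n)$ is also the worst-case quantifier depth of two-variable counting logic.

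The best lower bound so far, $n-O(\sqrt n)$, was proved by Krebs and Verbitsky in 2015. Kiefer and de Mel asked whether it can be raised to $n-c$ for a constant $c$, and they stated a theorem according to which $c=1$ is impossible.

We answer their question with the optimal constant, which turns out to be $c=1$ after all. For every $n\ge 26$, we show that $n-2\le D(n)\le n-1$, and that $D(n)=n-1$ whenever $n \bmod 6\in\{2,3,4,5\}$. The theorem just mentioned is therefore false, and we give a counterexample with ten vertices. We also prove that any two graphs that require $n-1$ iterations differ only by a switch of two edges. As consequences, we obtain the sharp bounds $n$ for the quantifier depth, $n-1$ for the depth of graph neural networks, and $2n-3$ for the length up to which walks must be counted to tell two graphs apart.
\end{abstract}

\section{Introduction}\label{sec:intro}

Colour Refinement, the $1$-dimensional version of the Weisfeiler--Leman algorithm, is the routine with which most approaches to graph isomorphism begin. Initially, all vertices have the same colour. In each iteration, two vertices keep a common colour only if they have equally many neighbours of every colour. If the algorithm is run on two graphs and some colour occurs in them with different multiplicities, then the graphs are not isomorphic, and we say that the algorithm \emph{distinguishes} them. This simple test handles almost all graphs \cite{BES80}, and practical isomorphism solvers are built around it \cite{MP14}.

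The same test appears in other areas under other names. Two graphs are distinguished by Colour Refinement precisely if they can be separated by a sentence of the two-variable counting logic $\mathsf{C}^2$ \cite{CFI92,IL90}, by the number of homomorphisms from a tree \cite{DGR18,Dvo10}, or by a message-passing graph neural network \cite{MRF19,XHLJ19}. In each case, the number of iterations corresponds to the depth of the separating object. It also governs the running time of the natural parallel implementation \cite{GV06}.

There are two ways to count iterations. On a single $n$-vertex graph, one can ask when the partition into colour classes stops changing. This happens after at most $n-1$ iterations, and Kiefer and McKay \cite{KM20} discovered infinitely many \emph{long-refinement graphs}, which attain the bound. Kiefer and de Mel \cite{KdM25} classified those of maximum degree at most $4$. In the applications above, however, the relevant quantity is the first iteration in which \emph{two} graphs are distinguished. We write $D(n)$ for its maximum over all $n$-vertex graphs that are distinguished at some point.

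Less is known about this second quantity. Krebs and Verbitsky \cite{KV15} proved a lower bound of $n-O(\sqrt n)$, which has not been improved since. Kiefer and McKay asked whether the extremal behaviour of their graphs carries over to the task of distinguishing. Kiefer and de Mel answered in the negative, stating that $D(n)\neq n-1$ for all $n\geq 3$ \cite[Theorem~8.1]{KdM25}. They left as an open problem whether $D(n)\ge n-c$ holds for some larger constant $c$ and all large $n$.

\paragraph*{Our Contribution}

We solve this problem. We show that $D(n)\geq n-2$ for all $n\ge 26$, and that $D(n)=n-1$ for those $n\geq 26$ that lie in four of the six residue classes modulo $6$. The value $n-1$ is never exceeded. For even $n$, our graphs only have the degrees $3$ and $4$. In the remaining two residue classes, we do not decide between $n-2$ and $n-1$.

In particular, Theorem~8.1 of \cite{KdM25} does not hold. Its proof assumes that two graphs which are distinguished only in iteration $n-1$ must be long-refinement graphs, and then correctly rules out this case. We show that such graphs instead always stabilise after exactly $n-2$ iterations. In the last of these, two classes split at once, and one further iteration is needed to see how the resulting four vertices are joined. The classification results in \cite{KdM25} do not depend on the theorem in question.

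Our bounds transfer directly to counting logic and to graph neural networks. They also settle an extremal question about walks. We show that the numbers of walks of length at most $2n-3$ in an $n$-vertex graph determine the numbers of walks of all lengths, and that $2n-3$ cannot be lowered whenever $D(n)=n-1$.

Our construction builds on three earlier ideas. The long ladder-like parts of our graphs, and the way in which they meet at one end, come from the families of Kiefer and McKay \cite{KM20}. Tracing the refinement backwards from its last iteration is the method of Kiefer and de Mel \cite{KdM25}. Hiding the difference between two graphs in a twisted matching goes back to Cai, F\"urer and Immerman \cite{CFI92}. The new ingredient is a graph on twelve vertices that joins the ladders at their other end and conceals a twist without losing an iteration.

\paragraph*{Further Related Work}

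Krebs and Verbitsky \cite{KV15} also study when a given vertex of one graph is separated from a given vertex of another. This is a different problem, for which they show that $2n-O(\sqrt n)$ iterations can be necessary.

For the $k$-dimensional Weisfeiler--Leman algorithm with $k\geq 2$, the trivial bound $n^k-1$ on the number of iterations is far from tight. D\"oring and Neuen \cite{DN26} proved the upper bounds $5(n-1)$ for $k=2$ and $O(n^{k-1})$ for every fixed $k\geq 3$. Grohe, Lichter, Neuen and Schweitzer \cite{GLNS25} gave a lower bound of $\Omega(n^{k/2})$. On graphs of bounded treewidth and on planar graphs, a suitable constant dimension needs only logarithmically many iterations \cite{GK21,GV06}.

\section{Overview of Results and Methods}\label{sec:overview}

This section states our results and outlines the proofs. The formal definitions follow in Sections~\ref{sec:prelim} and~\ref{sec:colref}. We count iterations as in \cite{KdM25}, so the first iteration separates the vertices by degree. We write $D(G,H)$ for the first iteration in which $G$ and $H$ are distinguished.

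\begin{theorem}\label{thm:main}
For every $n\geq 26$, it holds that $n-2\le D(n)\le n-1$. If, in addition, $n\bmod 6\in\{2,3,4,5\}$, then
\[D(n)=n-1.\]
The lower bounds are attained by connected graphs. For even $n$, all degrees in these graphs are $3$ or $4$.
\end{theorem}

The upper bound is part of the following structure theorem, which we prove in Section~\ref{sec:reverse}. A \emph{pair} is a set of two vertices. If the edges between two disjoint pairs form a perfect matching, then \emph{switching} it means replacing it with the other perfect matching between the pairs.

\begin{theorem}\label{thm:structure}
Let $G$ and $H$ be graphs of order $n\geq 3$ that Colour Refinement distinguishes. Then $D(G,H)\le n-1$. Equality holds if and only if $G$ contains disjoint pairs $Q_1$, $Q_2$ with the following properties.
\begin{enumerate}
\item Each of the iterations $1,\dots,n-3$ on $G$ splits exactly one class into two, and afterwards $Q_1$ and $Q_2$ are the only classes that are not singletons.
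\item Iteration $n-2$ splits both $Q_1$ and $Q_2$.
\item The edges between $Q_1$ and $Q_2$ form a perfect matching, and switching it yields a graph isomorphic to $H$.
\end{enumerate}
\end{theorem}

The theorem turns the search for two graphs into the search for a single one. It also implies that this graph must contain a triangle of pairs, any two of which are joined by a perfect matching (Corollary~\ref{cor:triangle}). Section~\ref{sec:reverse} ends with an example on ten vertices.

In Section~\ref{sec:families}, we construct infinite families. They consist of three ladders, which together have six vertices on each level. The refinement travels along the ladders six times, splitting one class per iteration. The triangle sits in a core of twelve vertices at one end of the ladders. Whenever the refinement returns to that end, the core has to send it back along the right ladder, and two of the three pairs of the triangle have to stay intact until the very end. Section~\ref{sec:bounds} collects the resulting bounds and deduces the following.

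\begin{corollary}\label{cor:logic}
If two graphs of order $n\geq 3$ can be separated by a $\mathsf{C}^2$-sentence, then they can be separated by one of quantifier depth at most $n$, and by a message-passing graph neural network with at most $n-1$ layers. For $n\geq 26$, both bounds are optimal if $n\bmod 6\in\{2,3,4,5\}$, and they exceed the optimum by at most $1$ otherwise.
\end{corollary}

Finally, in Section~\ref{sec:walks}, we turn to the number $w_\ell(G)$ of walks with $\ell$ edges in $G$. This is the number of homomorphisms from a path to $G$. Walk counts are in general weaker than Colour Refinement \cite{DGR18}, but they always separate the graphs on which Colour Refinement is slowest.

\begin{theorem}\label{thm:walks}
Let $G$ and $H$ be graphs of order $n\geq 3$.
\begin{enumerate}
\item If $w_\ell(G)=w_\ell(H)$ for all $\ell\le 2n-3$, then $w_\ell(G)=w_\ell(H)$ for all $\ell$.
\item If $D(G,H)=n-1$, then $w_\ell(G)=w_\ell(H)$ for all $\ell\le 2n-4$, but $w_{2n-3}(G)\ne w_{2n-3}(H)$.
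\end{enumerate}
\end{theorem}

\section{Preliminaries}\label{sec:prelim}

All graphs are finite, undirected, simple and uncoloured. The \emph{order} of a graph is its number of vertices. We write $N(v)$ for the neighbourhood of a vertex $v$, and we set $\deg_A(v)\coloneqq|N(v)\cap A|$ for a vertex set $A$. Multisets are denoted by $\mset{\dots}$. A partition is \emph{discrete} if all its classes are singletons. To \emph{cut off} a set $A$ from a class $C$ with $\emptyset\ne A\subsetneq C$ means to replace $C$ with the two classes $A$ and $C\setminus A$.

We describe our graphs in terms of pairs and three ways of inserting edges.

\begin{notation}\label{not:pairs}
The two vertices of a pair $X$ are called $X^0$ and $X^1$. Let $X$, $Y$, $Z$ be disjoint pairs.
\begin{itemize}
\setlength\itemsep{0em}
\item To \emph{match} $X$ and $Y$ is to insert the edges $X^0Y^0$ and $X^1Y^1$.
\item To let $X$ \emph{select} $(Y,Z)$ is to join $X^0$ to both vertices of $Y$ and $X^1$ to both vertices of $Z$.
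\item To \emph{close} $X$ is to insert the edge $X^0X^1$.
\end{itemize}
\end{notation}

\section{Colour Refinement}\label{sec:colref}

In this section, we define the algorithm and provide the two lemmas with which we will trace its executions.

\begin{definition}[Colour Refinement]
For a graph $G$, let $\chi^0_G(v)\coloneqq 0$ for every vertex $v$. For $i\geq 1$, \emph{iteration $i$} computes the colouring
\[\chi^i_G(v)\coloneqq\bigl(\chi^{i-1}_G(v),\mset{\chi^{i-1}_G(x)\mid x\in N(v)}\bigr).\]
We denote the partition of $V(G)$ into the colour classes of $\chi_G^i$ by $\pi^i_G$.
\end{definition}

The partition $\pi_G^i$ refines $\pi_G^{i-1}$. If the two are equal, then no later iteration changes the partition. Since colours are formal expressions, they can be compared across graphs, which amounts to running the algorithm on a disjoint union.

\begin{definition}
Colour Refinement \emph{distinguishes $G$ and $H$ in $i$ iterations} if
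\[\mset{\chi^i_G(v)\mid v\in V(G)}\neq\mset{\chi^i_H(v)\mid v\in V(H)}.\]
If there is such an $i$, then $D(G,H)$ is the least one. For $n\geq 2$, we let $D(n)$ be the maximum of $D(G,H)$ over all graphs $G$, $H$ of order $n$ for which it is defined.
\end{definition}

Each colour contains the previous one. Hence graphs that are distinguished in $i$ iterations remain distinguished in all later ones.

The first lemma is a standard observation. It says that the next partition can be found by counting neighbours in the newly created classes only.

\begin{lemma}\label{lem:cut}
Let $i\geq 1$, and suppose that $\pi_G^i$ arises from $\pi_G^{i-1}$ by cutting off sets $A_1,\dots,A_s$ from $s$ different classes. Then two vertices $v$, $v'$ in the same class of $\pi_G^i$ are in the same class of $\pi_G^{i+1}$ if and only if $\deg_{A_j}(v)=\deg_{A_j}(v')$ for all $j$.
\end{lemma}

\begin{proof}
Since $\chi_G^i(v)=\chi_G^i(v')$, we have $\deg_C(v)=\deg_C(v')$ for every $C\in\pi_G^{i-1}$. Every class of $\pi_G^i$ is either such a class $C$, or a set $A_j$, or a set $C\setminus A_j$ with $A_j\subseteq C$. So $v$ and $v'$ have equally many neighbours in all classes of $\pi_G^i$ if and only if they do in all the $A_j$.
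\end{proof}

The second lemma shows that a switch stays invisible for as long as the two pairs are not split.

\begin{lemma}\label{lem:switch}
Let $Q_1$ and $Q_2$ be disjoint pairs in $G$ such that the edges between them form a perfect matching, and let $H$ be obtained by switching it. Let $r\geq 1$. Suppose that $Q_1,Q_2\in\pi_G^{r-1}$ and that $\pi_G^r$ is discrete. Then $\chi_G^i=\chi_H^i$ for all $i\le r$, and $D(G,H)=r+1$.
\end{lemma}

\begin{proof}
We have $\chi^0_G=\chi^0_H$. Assume that $\chi_G^i=\chi_H^i$ for some $i\le r-1$. This colouring is constant on $Q_1$ and on $Q_2$. The switch replaces a neighbour in one of these pairs with the other vertex of the same pair, so it does not change the multiset of colours in any neighbourhood. Thus $\chi_G^{i+1}=\chi_H^{i+1}$. This proves the first claim and shows that the graphs are not distinguished in $r$ iterations.

Now let $v\in Q_1$. Since $\chi_G^r=\chi_H^r$ is injective, the only vertex of $H$ that could have the colour $\chi_G^{r+1}(v)$ is $v$ itself. But $v$ has different neighbourhoods in $G$ and $H$, and by injectivity these carry different multisets of colours. Hence $\chi_G^{r+1}(v)$ does not occur in $H$.
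\end{proof}

\section{Reverse-Engineering the Last Iterations}\label{sec:reverse}

We now determine what two graphs look like if they have not been distinguished after $n-2$ iterations.

\begin{proof}[Proof of Theorem \ref{thm:structure}]
If the three properties hold, then $D(G,H)=n-1$ by Lemma~\ref{lem:switch} with $r=n-2$. It therefore suffices to derive them from the assumption that $D(G,H)\geq n-1$.

Set $r\coloneqq n-2\geq 1$. By assumption, $G$ and $H$ have the same multiset of colours in each iteration $i\le r$. Let $c_i$ be the number of colours in iteration $i$. Suppose that $c_i=c_{i-1}$ for some $1\le i\le r$. Then iteration $i$ does not refine the partition of the disjoint union of $G$ and $H$, and neither does any later iteration. Every class of this partition contains equally many vertices from both graphs, so they are never distinguished, a contradiction. Therefore
\begin{equation}\label{eq:growth}
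1=c_0<c_1<\dots<c_r,\qquad\text{and in particular}\qquad c_{r-1}\geq n-2.
\end{equation}

Identify $V(H)$ with $V(G)$ via a bijection that preserves the colours of iteration $r$. By the definition of these colours, for every vertex $v$ and every $C\in\pi_G^{r-1}$, the number $\deg_C(v)$ is the same in both graphs. Hence $G$ and $H$ agree on all edges that have an endpoint in a singleton class of $\pi_G^{r-1}$.

By \eqref{eq:growth}, the remaining classes of $\pi_G^{r-1}$, if there are any, are one pair, one set of three vertices, or two pairs. A graph on a given set of at most three vertices is determined by the degrees of these vertices. So $G$ and $H$ also agree inside every class. As they are not isomorphic, there must be two pairs $Q_1,Q_2\in\pi_G^{r-1}$, and the graphs differ exactly in the edges between them. These edges are described by two different $0/1$-matrices of size $2\times2$ with the same row sums and the same column sums. The only such matrices are the two permutation matrices. This proves Property~3.

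We now know that $c_{r-1}=n-2$. With \eqref{eq:growth}, this gives $c_i=i+1$ for all $i\le r-1=n-3$, which is Property~1.

For Property~2, suppose that some $Q_j$ is still a class in $\pi_G^r$. Compose our bijection with the transposition of the two vertices in $Q_j$. The new bijection also preserves the colours of iteration $r$, so by the argument above it preserves all edges and non-edges that do not lie between $Q_1$ and $Q_2$. It also maps the matching of $G$ to the matching of $H$. Hence it is an isomorphism, a contradiction.
\end{proof}

Thus, if $D(G,H)=n-1$, then both graphs stabilise after $n-2$ iterations, and neither is a long-refinement graph. This is the case that the proof of \cite[Theorem~8.1]{KdM25} omits. Going back one more iteration reveals the triangle.

\begin{corollary}\label{cor:triangle}
If $D(G,H)=n-1$ in Theorem~\ref{thm:structure}, then the class that splits in iteration $n-3$ is a pair, and its edges to each of $Q_1$ and $Q_2$ form a perfect matching.
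\end{corollary}

\begin{proof}
Let $A$ and $B$ be the two parts of that class, and let $j\in\{1,2\}$. The two vertices of $Q_j$ have equally many neighbours in $A\cup B$. By Lemma~\ref{lem:cut}, they have different numbers of neighbours in $A$, and hence also in $B$. On the other hand, they have equally many neighbours in $Q_1$ and in $Q_2$. So $A$ and $B$ are singletons. One vertex of $Q_j$ is then adjacent to $A$ and not to $B$, and for the other one it is the reverse.
\end{proof}

A small example shows that the conditions of Theorem~\ref{thm:structure} can be met.

\begin{proposition}\label{prop:ten}
$D(10)=9$.
\end{proposition}

\begin{proof}
Let $G$ be the graph on $\{0,1,\dots,9\}$ with the edges
\[02,\ 04,\ 05,\ 13,\ 16,\ 17,\ 24,\ 28,\ 29,\ 35,\ 38,\ 39,\ 46,\ 48,\ 57,\ 59,\ 67,\ 68,\ 79.\]
Let $H$ be obtained by replacing $68$, $79$ with $69$, $78$. This switches the matching between $Q_1\coloneqq\{6,7\}$ and $Q_2\coloneqq\{8,9\}$. The vertices $0$ and $1$ have degree $3$, and all others have degree $4$. Starting from there, Lemma~\ref{lem:cut} yields the following partitions of $G$.
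\[
\begin{array}{ll@{\qquad\qquad}ll}
\pi^1: & 01\mid 23456789 & \pi^5: & 0\mid 1\mid 23\mid 45\mid 67\mid 89\\
\pi^2: & 01\mid 234567\mid 89 & \pi^6: & 0\mid 1\mid 2\mid 3\mid 45\mid 67\mid 89\\
\pi^3: & 01\mid 23\mid 4567\mid 89 & \pi^7: & 0\mid 1\mid 2\mid 3\mid 4\mid 5\mid 67\mid 89\\
\pi^4: & 01\mid 23\mid 45\mid 67\mid 89 & \pi^8: & \text{discrete}
\end{array}
\]
By Lemma~\ref{lem:switch}, we have $D(G,H)=9$. Theorem~\ref{thm:structure} gives the upper bound.
\end{proof}

\section{Infinite Families}\label{sec:families}

In this section, we construct the graphs for Theorem~\ref{thm:main}. They depend on an integer $h$ and come in the three types shown in Table~\ref{tab:types}. Every even $n\geq 26$ occurs as an order in the table.

\begin{table}[htbp]
\centering
\begin{tabular}{c|c|c|c|c|c}
type & range & $t$ & $u$ & order $n=12+2t+2u$ & $n\bmod 6$\\\hline
I & $h\geq 3$ & $2h$ & $h-1$ & $6h+10$ & $4$\\
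II & $h\geq 3$ & $2h+1$ & $h-1$ & $6h+12$ & $0$\\
III & $h\geq 2$ & $2h+1$ & $h$ & $6h+14$ & $2$
\end{tabular}
\caption{The parameters of the three families. In each of them, $2\le u\le h$.}\label{tab:types}
\end{table}

Recall Notation~\ref{not:pairs}.

\begin{definition}\label{def:graphs}
Let $h$, $t$, $u$ be as in a row of Table~\ref{tab:types}, and let $n\coloneqq12+2t+2u$. The vertex set of $G_n$ is the union of the disjoint pairs
\[P_1,P_2,P_3,P_4,\qquad Q_1,Q_2,\qquad S_1,\dots,S_t,\qquad U_1,\dots,U_u.\]
The edges are inserted as follows.
\begin{enumerate}
\item Match consecutive pairs in each of the three sequences $(P_j)$, $(S_j)$ and $(U_j)$. Also match any two of $P_4$, $Q_1$, $Q_2$.
\item Let
\begin{itemize}
\setlength\itemsep{0em}
\item $U_u$ select $(S_h,S_{t+1-h})$,
\item $U_1$ select $(P_1,P_4)$,
\item $S_t$ select $(P_2,P_3)$,
\item $S_1$ select $(Q_1,Q_2)$, and
\item $P_1$ select $(Q_1,Q_2)$.
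\end{itemize}
\item Close $P_2$ and $P_3$, every $U_j$ with $j\notin\{1,u\}$, and every $S_j$ with $j\notin\{1,h,t+1-h,t\}$.
\end{enumerate}
The graph $H_n$ is obtained from $G_n$ by switching the matching between $Q_1$ and $Q_2$.
\end{definition}

The three ladders are $U_1,\dots,U_u$ and the two halves of $S_1,\dots,S_t$. In types I and III, they meet at $U_u$ as they do in the graphs of Kiefer and McKay \cite{KM20} with the strings $\mathrm{S}1^k0011^k\mathrm{XX}1^k10$ and $\mathrm{S}1^k001^k\mathrm{X}1\mathrm{X}1^k0$, respectively.

We need names for some of the sets that will occur as colour classes. Let
\[Q\coloneqq Q_1\cup Q_2,\qquad W\coloneqq P_1\cup P_2\cup P_3\cup P_4\cup Q,\]
and
\[Y_j\coloneqq S_j\cup S_{t+1-j}\quad(1\le j\le h),\qquad T_j\coloneqq U_j\cup Y_j\quad(1\le j\le u).\]
We call $W$ the \emph{core} and the sets $T_j$ the \emph{levels}. In types II and III, let $M\coloneqq S_{h+1}$ be the middle pair. In type I, let $M\coloneqq\emptyset$. The vertices outside the core and the levels form the set $Y_h\cup M$ in types I and II, and the set $M$ in type III.

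\begin{lemma}\label{lem:degrees}
The graphs $G_n$ and $H_n$ are connected. In both, every vertex in $W$ has three neighbours in $W$, one in $T_1$, and no others. Every vertex outside $W$ has degree $3$.
\end{lemma}

\begin{proof}
A vertex in $P_1$ has one neighbour in $P_2$, two in $Q$ and one in $U_1$. A vertex in $P_2\cup P_3$ has one neighbour in its own pair, one in each of the two adjacent pairs of the sequence $(P_j)$, and one in $S_t$. A vertex in $P_4$ has one neighbour in each of $P_3$, $Q_1$, $Q_2$, $U_1$. A vertex in $Q$ has one neighbour in each of $P_1$, $P_4$, $S_1$ and the other pair of $Q$.

A vertex in $U_1$, $U_u$, $S_1$ or $S_t$ has one matching edge and two edges that come from the selection made by its pair. Every other vertex outside $W$ has two matching edges. Its third edge leads to $U_u$ if it lies in $Y_h$, and it is the closing edge otherwise.

The matchings along the three sequences and from $P_4$ to $Q$ are present in both graphs. Each sequence contains a pair whose two vertices are adjacent or have a common neighbour. The selections by $U_1$ and $S_t$ link the sequences, so both graphs are connected.
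\end{proof}

The following lemma describes the complete execution of Colour Refinement on $G_n$.

\begin{lemma}\label{lem:run}
Let $r\coloneqq n-2$ in types I and III, and $r\coloneqq n-3$ in type II. Then $Q_1,Q_2\in\pi^{r-1}_{G_n}$, and $\pi^r_{G_n}$ is discrete.
\end{lemma}

\begin{table}[p]
\centering
\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|l|l|l}
phase & set $A$ just cut off & non-zero values of $\deg_A$ & cut off next\\\hline
1 & $W$ & $3$ on $W$; \ $2$ on $T_1$ & $T_1$\\
 & $T_1$ & $1$ on $W$, $T_2$ & $T_2$\\
 & $T_j$ \ ($1<j<u$) & $1$ on $T_{j-1}$, $T_j$, $T_{j+1}$ & $T_{j+1}$\\
 & $T_u$ \ (type I) & $1$ on $T_{u-1}$, $Y_u$; \ $2$ on $Y_h$ & $U_u$\\
 & $T_u$ \ (type II) & $1$ on $T_{u-1}$, $Y_u$; \ $2$ on $Y_h$ & $U_u$ and $Y_h$\\
 & $T_u$ \ (type III) & $1$ on $T_{u-1}$, $Y_u$; \ $2$ on $U_u$, $M$ & $U_u$\\\hline
2 & $U_u$ & $1$ on $U_{u-1}$, $Y_h$ & $U_{u-1}$\\
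 & $Y_h$ \ (type II, with $U_u$) & $1$ on $Y_u$; \ $2$ on $U_u$, $M$ & nothing further\\
 & $U_j$ \ ($u>j>1$) & $1$ on $U_{j-1}$, $U_j$, $U_{j+1}$ & $U_{j-1}$\\
 & $U_1$ & $1$ on $U_2$, $P_1\cup P_4$ & $P_1\cup P_4$\\
 & $P_1\cup P_4$ & $1$ on $P_2\cup P_3$; \ $2$ on $U_1$, $Q$ & $Q$\\
 & $Q$ & $1$ on $Q$; \ $2$ on $P_1\cup P_4$, $S_1$ & $S_1$\\\hline
3 & $S_1$ & $1$ on $Q$, $S_2$ & $S_2$\\
 & $S_j$ \ ($1<j<h$) & $1$ on $S_{j-1}$, $S_j$, $S_{j+1}$ & $S_{j+1}$\\
 & $S_h$ & $1$ on $S_{h-1}$, $S_{h+1}$; \ $2$ on $U_u^0$ & $U_u^0$\\\hline
4 & $U_u^0$ & $1$ on $S_h$, $U_{u-1}^0$ & $U_{u-1}^0$\\
 & $U_j^0$ \ ($u>j>1$) & $1$ on $U_{j-1}^0$ & $U_{j-1}^0$\\
 & $U_1^0$ & $1$ on $P_1$ & $P_1$\\
 & $P_1$ & $1$ on $Q$, $P_2$ & $P_2$\\
 & $P_2$ & $1$ on $P_1$, $P_2$, $P_3$; \ $2$ on $S_t^0$ & $S_t^0$\\\hline
5 & $S_t^0$ & $1$ on $P_2$, $S_{t-1}^0$ & $S_{t-1}^0$\\
 & $S_j^0$ \ ($t>j>1$) & $1$ on $S_{j-1}^0$ & $S_{j-1}^0$\\
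 & $S_1^0$ & $1$ on $Q_1$ & $Q_1$\\
 & $Q_1$ & $1$ on $P_4$, $Q_2$; \ $2$ on $P_1^0$ & $P_1^0$\\
 & $P_1^0$ & $1$ on $Q_1$, $P_2^0$ & $P_2^0$\\
 & $P_j^0$ \ ($j=2,3$) & $1$ on $P_{j+1}^0$ & $P_{j+1}^0$\\
 & $P_4^0$ & $1$ on $Q_1^0$, $Q_2^0$ & $Q_1^0$ and $Q_2^0$
\end{tabular}
\caption{The execution of Colour Refinement on $G_n$. A vertex stands for the singleton that contains it. Vertices that already form singleton classes cannot be split further and are omitted from the third column.}\label{tab:run}
\end{table}

\begin{proof}
By Lemma~\ref{lem:degrees}, the first iteration cuts off $W$. From then on, we apply Lemma~\ref{lem:cut} repeatedly, as recorded in Table~\ref{tab:run}. Each row gives a set $A$ that has just been cut off, and the values of $\deg_A$, which are read off from Definition~\ref{def:graphs}. It remains to check on which of the current classes $\deg_A$ is not constant. We go through the five phases and state the partition at the start of each, that is, just after the set in its first row has been cut off.

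\emph{Phase 1} starts with the classes $W$ and $V(G_n)\setminus W$. The set $T_1$ is cut off first. For $j<u$, the function $\deg_{T_j}$ is constant on $W$ and on each of $T_1,\dots,T_j$. In the remaining class, it singles out $T_{j+1}$. Once $T_u$ has been cut off, the remaining class is $Y_h$ in type I, $Y_h\cup M$ in type II, and $M$ in type III. In all types, $\deg_{T_u}$ separates $U_u$ from $Y_u$. In type II only, it also separates $Y_h$ from $M$.

\emph{Phase 2} starts with the classes
\[W,\quad T_1,\dots,T_{u-1},\quad U_u,\quad Y_u,\dots,Y_h,\quad\text{and $M$ if it is non-empty.}\]
In type II, the function $\deg_{Y_h}$ is constant on all of these, so the additional split has no effect on the next iteration. The sets $U_{u-1},\dots,U_1$ are now cut off from their levels, one per iteration. Then $U_1$ splits the core into $P_1\cup P_4$ and $P_2\cup P_3\cup Q$. The first of these two classes splits the second into $Q$ and $P_2\cup P_3$. The vertices of $P_1$ and of $P_4$ all have two neighbours in $Q$, so the only class split by $Q$ is $Y_1=S_1\cup S_t$.

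\emph{Phase 3} starts with the classes
\[P_1\cup P_4,\quad P_2\cup P_3,\quad Q,\quad U_1,\dots,U_u,\quad S_1,\quad S_t,\quad Y_2,\dots,Y_h,\quad\text{and $M$ if it is non-empty.}\]
The sets $S_2,\dots,S_h$ are cut off from $Y_2,\dots,Y_h$ in this order. After that, every $S_j$ is a class. This includes $S_{h+1}$, which is $Y_h\setminus S_h$ in type I and $M$ in the other types. Hence the only class split by $S_h$ is $U_u$.

\emph{Phase 4} starts with the classes
\[P_1\cup P_4,\quad P_2\cup P_3,\quad Q,\quad U_1,\dots,U_{u-1},\quad S_1,\dots,S_t,\]
and the two singletons in $U_u$. The vertex $U_u^0$ is adjacent to all of $S_h$, so it does not split that pair. The pairs $U_{u-1},\dots,U_1$ are split in this order. Then $U_1^0$ separates $P_1$ from $P_4$. Every vertex of $Q$ has exactly one neighbour in $P_1$, so $P_1$ only separates $P_2$ from $P_3$. The only class split by $P_2$ is $S_t$.

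\emph{Phase 5} starts with the classes $P_1,\dots,P_4$, $Q$, $S_1,\dots,S_{t-1}$, and singletons. The pairs $S_{t-1},\dots,S_1$ are split in this order. Then $S_1^0$ separates $Q_1$ from $Q_2$, and $Q_1$ splits $P_1$. The vertex $P_1^0$ is adjacent to all of $Q_1$ and to no vertex of $Q_2$, so it splits neither. Next, $P_2$, $P_3$ and $P_4$ are split. At this point, $Q_1$ and $Q_2$ are the only classes that are not singletons, and the next iteration splits both.

The number of classes has grown from $1$ to $n$. Every iteration has added exactly one class, with the following exceptions: the last iteration has added two, and so has the iteration that cuts off $U_u$ in type II. Hence the discrete partition is reached in iteration $n-2$ in types I and III, and in iteration $n-3$ in type II.
\end{proof}

We obtain the odd orders by adding a vertex that delays the whole execution by one iteration.

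\begin{lemma}\label{lem:apex}
Let $n$ and $r$ be as in Lemma~\ref{lem:run}. Let $G_{n+1}$ be obtained from $G_n$ by adding a vertex $z$ that is adjacent to all vertices outside $W$. Then $Q_1,Q_2\in\pi^{r}_{G_{n+1}}$, and $\pi^{r+1}_{G_{n+1}}$ is discrete.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:degrees}, all old vertices now have degree $4$, whereas $z$ has degree $n-12\geq14$. So the first iteration cuts off $\{z\}$, and by Lemma~\ref{lem:cut} the second one cuts off $W$. From then on, $z$ forms a singleton class, and the numbers of neighbours that old vertices have in sets of old vertices are the same as in $G_n$. By induction,
\[\pi^{i+1}_{G_{n+1}}=\pi^i_{G_n}\cup\{\{z\}\}\qquad\text{for all } i\geq 1.\]
The claim follows from Lemma~\ref{lem:run}.
\end{proof}

\section{The Bounds}\label{sec:bounds}

We now combine the results of the last two sections.

\begin{proof}[Proof of Theorem \ref{thm:main}]
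The upper bound is part of Theorem~\ref{thm:structure}. For even $n\geq 26$, Lemmas~\ref{lem:switch} and~\ref{lem:run} give
\[
D(G_n,H_n)=\begin{cases} n-1 & \text{if } n\bmod 6\in\{2,4\},\\ n-2 & \text{if } n\bmod 6=0.\end{cases}
\]
By Lemma~\ref{lem:degrees}, these graphs are connected and have the degrees $3$ and $4$.

Let $H_{n+1}$ be obtained from $G_{n+1}$ by switching the matching between $Q_1$ and $Q_2$. Both graphs are connected, and Lemmas~\ref{lem:switch} and~\ref{lem:apex} give $D(G_{n+1},H_{n+1})=D(G_n,H_n)+1$. This covers all odd orders from $27$ on. The residues $3$ and $5$ attain the upper bound, and the residue $1$ is within $1$ of it.
\end{proof}

For the applications, we use two known correspondences. First, two graphs are distinguished in $i$ iterations if and only if some $\mathsf{C}^2$-sentence of quantifier depth at most $i+1$ holds in exactly one of them \cite{IL90} (see also \cite[Section~4]{KV15}). Second, two graphs are distinguished in $i$ iterations if and only if some message-passing graph neural network with $i$ layers, identical initial features and a permutation-invariant readout has different outputs on them \cite{MRF19,XHLJ19}.

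\begin{proof}[Proof of Corollary \ref{cor:logic}]
By these correspondences, the worst-case quantifier depth is $D(n)+1$, and the worst-case number of layers is $D(n)$. Now apply Theorems~\ref{thm:main} and~\ref{thm:structure}.
\end{proof}

\section{Distinguishing Graphs by Counting Walks}\label{sec:walks}

In this section, we prove Theorem~\ref{thm:walks}. We write $\mathbf{A}_G$ for the adjacency matrix of $G$ and $\one$ for the all-ones vector, so that $w_\ell(G)=\one^\top \mathbf{A}_G^\ell\one$.

For the first part, we combine the classical link between moments and the Lanczos recurrence (see, e.g., \cite{GM10}) with two trace identities that hold for simple graphs.

\begin{proof}[Proof of Theorem \ref{thm:walks}, Part 1]
Let $\mathbf{A}$ be the adjacency matrix of either graph. Set $q_{-1}\coloneqq0$, $q_0\coloneqq\one/\sqrt n$ and $\beta_0\coloneqq0$. Define recursively
\[\alpha_j\coloneqq q_j^\top \mathbf{A}q_j,\qquad \beta_{j+1}q_{j+1}\coloneqq \mathbf{A}q_j-\alpha_jq_j-\beta_jq_{j-1},\]
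where $\beta_{j+1}\geq0$ is the Euclidean norm of the right-hand side. The recurrence stops at the first $d\geq1$ with $\beta_d=0$, and the vectors $q_0,\dots,q_{d-1}$ are orthonormal.

By induction, $q_j=p_j(\mathbf{A})\one$ for a polynomial $p_j$ of degree $j$ that depends only on $w_0,\dots,w_{2j}$. Indeed, given $p_0,\dots,p_j$, the number $\alpha_j$ depends only on $w_0,\dots,w_{2j+1}$, and $\beta_{j+1}$ depends only on $w_0,\dots,w_{2j+2}$. Hence the two graphs have the same $\alpha_j$ and $\beta_j$ for all $j\le n-2$ for which these are defined.

Suppose first that $d\le n-2$ for one graph, and hence for both. Then the span of $q_0,\dots,q_{d-1}$ is invariant under $\mathbf{A}$, and $\mathbf{A}$ acts on it by the same tridiagonal matrix $J$ in both graphs. Since $w_\ell=n\cdot(J^\ell)_{00}$ for all $\ell$, we are done.

Otherwise, $q_0,\dots,q_{n-2}$ exist for both graphs. Complete them to an orthonormal basis by a vector $q$ with $q^\top \mathbf{A}q_{n-2}\geq0$. In this basis, $\mathbf{A}$ is represented by a symmetric tridiagonal matrix $J$. Only its last diagonal entry and its last off-diagonal entry might depend on the graph. The former is determined by $\tr J=\tr \mathbf{A}=0$. The latter is non-negative, so it is then determined by $\tr J^2=\tr \mathbf{A}^2=w_1$. Thus $J$ is the same for both graphs, and again $w_\ell=n\cdot(J^\ell)_{00}$ for all $\ell$.
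\end{proof}

For the second part, we show that walk counts keep pace with Colour Refinement for as long as only one class splits at a time.

\begin{proof}[Proof of Theorem \ref{thm:walks}, Part 2]
By Theorem~\ref{thm:structure}, we may assume that $H$ is obtained from $G$ by switching the matching between $Q_1$ and $Q_2$, and that Properties~1 and~2 hold. By Lemma~\ref{lem:switch}, we have $\chi_G^i=\chi_H^i$ for all $i\le n-2$.

The number of walks with $i$ edges that start in a vertex is determined by the colour of that vertex in iteration $i$, as an immediate induction shows. Hence, for $i\le n-2$, the vector
\[x_i\coloneqq \mathbf{A}_G^i\one=\mathbf{A}_H^i\one\]
is the same in both graphs, and it is constant on the classes of $\pi_G^i$. Every $\ell\le 2n-4$ is a sum $i+j$ with $i,j\le n-2$, and then $w_\ell(G)=x_i^\top x_j=w_\ell(H)$.

Next, we show the following for $0\le i\le n-3$: if iteration $i+1$ separates two vertices $v$, $v'$ from the same class of $\pi_G^i$, then $x_{i+1}(v)\neq x_{i+1}(v')$. For $i=0$, this holds because $x_1$ is the vector of degrees. For $i\geq1$, let $A$ and $B$ be the parts of the only class that splits in iteration $i$. Write $x_i(A)$ and $x_i(B)$ for the values of $x_i$ on them. Since $v$ and $v'$ have equally many neighbours in $A\cup B$ and in every other class of $\pi_G^i$, we get
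\[x_{i+1}(v)-x_{i+1}(v')=\bigl(\deg_A(v)-\deg_A(v')\bigr)\cdot\bigl(x_i(A)-x_i(B)\bigr).\]
The first factor is non-zero by Lemma~\ref{lem:cut}, and the second one by induction.

In particular, $x\coloneqq x_{n-2}$ takes two different values on $Q_1$ and two different values on $Q_2$. Name the vertices so that the matching in $G$ consists of $Q_1^0Q_2^0$ and $Q_1^1Q_2^1$. Then
\[w_{2n-3}(G)-w_{2n-3}(H)=x^\top(\mathbf{A}_G-\mathbf{A}_H)\,x=2\bigl(x(Q_1^0)-x(Q_1^1)\bigr)\bigl(x(Q_2^0)-x(Q_2^1)\bigr)\neq0.\qedhere\]
\end{proof}

\section{Conclusion}

We have shown that Colour Refinement can need $n-1$ iterations to distinguish two graphs of order $n$, and that it never needs more. This removes the error term of order $\sqrt n$ from the bound of Krebs and Verbitsky \cite{KV15}, and it answers the question of Kiefer and de Mel \cite{KdM25} with the best possible constant. No uniform bound below $n-1$ on the number of iterations, or on the number of layers of a graph neural network, preserves the full power of the algorithm, even on connected graphs of maximum degree $4$.

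The graphs that are slowest to be distinguished are not the graphs that are slowest to stabilise. By Theorem~\ref{thm:structure}, they stabilise exactly one iteration earlier than long-refinement graphs, which explains why a search among the latter could not find them.

For large $n$, one gap remains. If $n\bmod 6\in\{0,1\}$, we only know that $D(n)\in\{n-2,n-1\}$. Our graphs for these orders lose their single iteration at the end of the ladders opposite to the core, and we do not know whether such a loss can be avoided. Theorem~\ref{thm:structure} and Corollary~\ref{cor:triangle} fix the last iterations of any graph that would avoid it. A classification that works backwards from there, as \cite{KdM25} does for long-refinement graphs, could decide the question.

\end{document}
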